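\documentclass[a4paper,12pt]{amsart}

\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{subsct}[theorem]{}

\newcommand{\pr}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\renewcommand{\S}{\mathcal S}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\F}{\mathcal F}
\newcommand{\w}{\omega}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The regularity bounds for invariant subschemes]
{A short proof of the regularity bounds for subschemes invariant under Pfaff fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cruz and Esteves bounded the Castelnuovo--Mumford regularity of a reduced, arithmetically
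Cohen--Macaulay subscheme of $\pr^n_k$ invariant under a Pfaff field, in terms of the degree of the
field and the regularity of the singular locus of the subscheme. We obtain their bounds by using the
field to multiply a lowest-degree section of the dualizing sheaf by itself. The argument also shows
that the subcanonical hypothesis in their sharper bound can be dropped in characteristic zero. An
example shows that it cannot always be dropped in positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

The problem of bounding the degree of an algebraic solution of a polynomial differential equation goes
back to Poincar\'e \cite{Po}. For a foliation of degree $m$ of the complex projective plane, Cerveau
and Lins Neto \cite{CeLn} proved that an invariant nodal curve has degree at most $m+2$. Esteves
\cite{E} extended this to arithmetically Cohen--Macaulay (a.C.M.) curves in any projective space, with
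the Castelnuovo--Mumford regularity in place of the degree. Esteves and Kleiman then treated solutions
of higher dimension \cite{EK1}, and plane curves with arbitrary singularities, measured by the
regularity of the singular locus \cite{EK2}.

These two directions were joined by Cruz and Esteves \cite{CrE}. Let $k$ be an algebraically closed
field of characteristic $p\geq 0$, and $X\subset\pr^n_k$ a reduced a.C.M.\ subscheme of pure dimension
$s$, with $0<s<n$. Suppose $X$ is invariant under a Pfaff field
$\eta\colon\Omega^s_{\pr^n_k}\to\O_{\pr^n_k}(m-s)$ that vanishes along no component of $X$. Write $r$
for the regularity of $X$, and $\sigma$ for that of its singular locus $\Sigma$. Their general bound,
loc.~cit., Thm.~4.4, is
\begin{equation}\label{first}
r\leq m+1+\max(1,\sigma-r+2).
\end{equation}
When $X$ is subcanonical and $p\nmid\deg X$, their Thm.~4.2 sharpens it to
\begin{equation}\label{second}
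r\leq m+1\qquad\text{if $\sigma=0$ or $\sigma\leq r-2$.}
\end{equation}
They leave open whether $X$ needs to be subcanonical. Later work includes that of Corr\^ea and Jardim
\cite{CoJ}, on varieties smooth in codimension 1, and that of Chardin, Hassanzadeh, Polini, Simis and
Ulrich \cite{CHPSU}, mainly on curves. We know of no other proof of \eqref{first} or \eqref{second} in
the above generality.

In \cite{CrE} the two bounds have separate proofs. That of \eqref{first} starts from a nonzero map
$\tau\colon\O_X(r-s-2)\to\w_X$ and passes to the union $Y$ of the components on which $\tau$ is
nonzero. It uses that $Y$ is invariant, compares the singular loci of $Y$ and $X$ as schemes, and
carries a vanishing statement through a chain of exact sequences. That of \eqref{second} computes
$H^s(\Omega^s_X)$ and then appeals to \cite{EK1}, Cor.~4.5. The latter rests on the nonvanishing of
$H^s(\Omega^s_{\pr^n_k})\to H^s(\Omega^s_X)$, proved by induction on $s$ with Bertini theorems and
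residues; see loc.~cit., Props.~2.1 and 2.2.

Here both bounds come from one construction, which is to use $\tau$ twice. The field induces a map
$\psi\colon\J\w_X\to\O_X(m-s)$, where $\J$ is the ideal of $\Sigma$ in $X$. The composition
$\tau\psi\tau$ is nonzero because $X$ is reduced, and it extends across $\Sigma$ if $\sigma<2r-m-3$.
If $r>m+2$, the extension is a twisted section of $\w_X$ of lower degree than $\tau$, and there is no
such section. This proves \eqref{first}; see Theorem~\ref{general}. If $r=m+2$, the extension has the
same degree as $\tau$, so the construction can be repeated. It yields a nonzero rational function all
of whose positive powers have trace zero under a projection to $\pr^s_k$, and \eqref{second} follows;
see Theorem~\ref{sharp}. We compare no singular loci, and use neither the cohomology of $\Omega^s_X$
nor any result of \cite{CrE} or \cite{EK1}.

The same argument answers the question of Cruz and Esteves: in characteristic zero, \eqref{second}
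holds whether or not $X$ is subcanonical. On the other hand, Example~\ref{char3} shows that the
condition $p\nmid\deg X$ is not enough by itself.

Some ingredients are taken from the earlier work. The choice of $\tau$ is that of \cite{CrE}.
Proposition~\ref{top} is standard, and appears there as Props.~2.4 and 2.6. Lemma~\ref{extend} is a
dual form of a computation in \cite{EK2}, Thm.~2.5, and \cite{CrE}, Thm.~3.2. The trace of a
projection is among the tools of \cite{EK1}, Prop.~2.2.

Sections 2 and 3 recall the dualizing sheaf and the canonical map, by means of which $\Sigma$ is
defined. Section 4 proves the bounds. Section 5, included for completeness, recovers the case of
equality for curves.

\section{The dualizing sheaf}

\begin{subsct}\label{conv} (\textit{Regularity and duality})
The \emph{regularity} $\reg(Z)$ of a closed subscheme $Z\subsetneq\pr^n_k$, with sheaf of ideals
$\I_Z$, is the least $j$ such that $H^i(\I_Z(j-i))=0$ for all $i>0$. By \cite{Mu}, p.~99, the sheaf
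$\I_Z(\reg(Z))$ is globally generated, and
\begin{equation}\label{mumford}
H^i(\I_Z(t))=0\qquad\text{for $i>0$ and $t\geq\reg(Z)-i$.}
\end{equation}
In particular, $\reg(Z)\geq 1$ unless $Z$ is empty, in which case $\reg(Z)=0$.

Throughout, $X\subset\pr^n_k$ is a reduced closed subscheme of pure dimension $s$, with $0<s<n$, and
$\w_X$ is its dualizing sheaf. It is \emph{a.C.M.}\ if $H^i(\I_X(t))=0$ for $1\leq i\leq s$ and all
$t$, and \emph{subcanonical} if $\w_X\cong\O_X(b)$ for some $b$. Put
$$
r:=\reg(X),\qquad a:=r-s-2,\qquad W_t:=\Hom(\O_X(t),\w_X).
$$
By the definition of $\w_X$, the space $\Hom(\F,\w_X)$ is naturally dual to $H^s(\F)$ for every
coherent sheaf $\F$ on $X$. So $\w_X$ has no nonzero subsheaf supported in dimension less than $s$.
Hence a nonzero element of $W_t$ is nonzero at some generic point of $X$.
\end{subsct}

\begin{prop}\label{top}
If $X$ is a.C.M., then $W_a\neq 0$ and $W_t=0$ for $t>a$. If $X$ is also subcanonical, then
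$\w_X\cong\O_X(a)$.
\end{prop}

\begin{proof}
For $t\geq -n$ the sheaf $\O_{\pr^n_k}(t)$ has no higher cohomology, so
$H^i(\I_X(t))\cong H^{i-1}(\O_X(t))$ for $i\geq 2$. This group is zero for $i>s+1$, and dual to $W_t$
for $i=s+1$. As $a\geq -n$, it follows from \eqref{mumford} that $W_t=0$ for $t>a$. By the minimality
of $r$, we have $H^i(\I_X(r-1-i))\neq 0$ for some $i$ with $1\leq i\leq n$. Since $X$ is a.C.M., only
$i=s+1$ is possible, whence $W_a\neq 0$. Finally, if $\w_X\cong\O_X(b)$, then
$W_t\cong H^0(\O_X(b-t))$ is nonzero exactly for $t\leq b$, so $b=a$.
\end{proof}

\section{The canonical map}

\begin{subsct}\label{canonical} (\textit{The singular locus})
Let $X_i$ be the irreducible components of $X$. Kunz's sheaf of regular differential forms on $X_i$ is
a dualizing sheaf, and receives a natural map from $\Omega^s_{X_i}$; see \cite{Ku} or \cite{Lp},
Thm.~0.2B. The \emph{canonical map} is the composition
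$$
\gamma\colon\Omega^s_X\lra\bigoplus_i\Omega^s_{X_i}\lra\bigoplus_i\w_{X_i}\lra\w_X,
$$
whose last arrow is dual to the restriction $\O_X\to\bigoplus_i\O_{X_i}$. It is an isomorphism
wherever $X$ is smooth. Let $\J\subseteq\O_X$ be the annihilator of its cokernel. As in \cite{CrE},
3.1, the \emph{singular locus} of $X$ is the subscheme $\Sigma$ defined by $\J$. Put
$\sigma:=\reg(\Sigma)$.
\end{subsct}

\begin{lemma}\label{extend}
If $\sigma=0$ or $t\geq\sigma-s$, then every map $\J(t)\to\w_X$ extends to $\O_X(t)$.
\end{lemma}

\begin{proof}
If $\sigma=0$, then $\J=\O_X$. If $t\geq\sigma-s$, then $H^s(\I_\Sigma(t))=0$ by \eqref{mumford}, so
$H^{s-1}(\O_{\pr^n_k}(t))$ maps onto $H^{s-1}(\O_\Sigma(t))$. Hence so does $H^{s-1}(\O_X(t))$, and
thus $H^s(\J(t))\to H^s(\O_X(t))$ is injective. The assertion is the dual statement.
\end{proof}

\begin{subsct}\label{traces} (\textit{Traces})
This paragraph is not needed for \eqref{first}. Choose a linear subspace $\Lambda\subset\pr^n_k$ of
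dimension $n-s-1$ missing $X$, and missing the tangent space at one smooth point of each component.
Take coordinates in which $\Lambda$ is given by $x_0=\dots=x_s=0$. The projection
$\pi\colon X\to\pr^s_k$ from $\Lambda$ is finite and generically \'etale. Let $K$ be the product of
the function fields of the $X_i$, let $F$ be the function field of $\pr^s_k$, and let
$\Tr\colon K\to F$ be the trace.

Duality identifies $\pi_*\w_X$ with $\mathcal Hom(\pi_*\O_X,\Omega^s_{\pr^s_k})$. Evaluation at 1 is
then an $\O_{\pr^s_k}$-linear map $T\colon\pi_*\w_X\to\Omega^s_{\pr^s_k}$, and
\begin{equation}\label{T}
T\bigl(f\,\gamma(\pi^*\alpha)\bigr)=\Tr(f)\,\alpha
\end{equation}
for each $f\in K$ and each rational $s$-form $\alpha$ on $\pr^s_k$. This formula spells out the
definition of $\gamma$. Indeed, for $X$ integral, Kunz's regular forms are the forms $f\pi^*\alpha$
for which $h\mapsto\Tr(hf)\alpha$ carries $\pi_*\O_X$ into $\Omega^s_{\pr^s_k}$, and this assignment
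is their identification with $\w_X$, whichever $\pi$ is chosen; see \cite{Lp}, Thms.~0.1 and 0.2B.
For reducible $X$, both sides of \eqref{T} are sums over the components.
\end{subsct}

\section{Invariant subschemes}

\begin{subsct}\label{pfaff} (\textit{Pfaff fields})
A \emph{Pfaff field} of rank $s$ and degree $m$ on $\pr^n_k$ is a map
$$
\eta\colon\Omega^s_{\pr^n_k}\to\O_{\pr^n_k}(\ell),\qquad\text{where }\ell:=m-s.
$$
Its image is $\I_\S(\ell)$ for a subscheme $\S$, the \emph{singular locus} of $\eta$. We call $X$
\emph{invariant} if $\eta|_X$ factors through a map $\varphi\colon\Omega^s_X\to\O_X(\ell)$.

Assume that $X$ is invariant and has no component in $\S$. The kernel of $\gamma$ is generically zero
and $X$ is reduced, so $\varphi$ factors through the image of $\gamma$. That image contains $\J\w_X$.
By restriction we get a map
$$
\psi\colon\J\w_X\to\O_X(\ell).
$$
At each generic point of $X$ it equals $\varphi\gamma^{-1}$, and is an isomorphism. We use the same
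letter for a map and for its twists.
\end{subsct}

\begin{theorem}\label{general}
Let $X\subset\pr^n_k$ be a reduced a.C.M.\ subscheme of pure dimension $s$, invariant under a Pfaff
field of rank $s$ and degree $m$ whose singular locus contains no component of $X$. Then
$$
r\leq m+1+\max(1,\sigma-r+2).
$$
\end{theorem}

\begin{proof}
We must show that $r\leq m+2$ or $\sigma\geq 2r-m-3$. Suppose the second alternative fails. Then
$t:=2a-\ell=2r-m-s-4$ satisfies $t\geq\sigma-s$. By Proposition~\ref{top} there is a nonzero
$\tau\in W_a$. Form the composition
$$
\J(t)\xrightarrow{\ \tau\ }\J\w_X(a-\ell)\xrightarrow{\ \psi\ }\O_X(a)\xrightarrow{\ \tau\ }\w_X.
$$
At a generic point where $\tau$ is nonzero, all three arrows are isomorphisms. So the composition is
nonzero, and by Lemma~\ref{extend} it extends to a nonzero element of $W_t$. Hence $t\leq a$, by
Proposition~\ref{top} again. This means $a\leq\ell$, that is, $r\leq m+2$.
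\end{proof}

\begin{lemma}\label{zero}
In the setting of \textup{\ref{traces}} and \textup{\ref{pfaff}}, let $\tau\in W_\ell$. Let $f\in K$
be the function by which $\psi\tau$ multiplies at the generic points of $X$. Then $\Tr(f)=0$.
\end{lemma}

\begin{proof}
The expression
$$
\sum_{i=0}^s(-1)^ix_i\,dx_0\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_s
$$
defines a generator $\theta$ of $\Omega^s_{\pr^s_k}(s+1)$. It also defines a global section $\Theta$
of $\Omega^s_{\pr^n_k}(s+1)$, which restricts to $\pi^*\theta$ on $X$ and vanishes at every point of
$\Lambda$. So the polynomial $\eta(\Theta)$, homogeneous of degree $m+1$, vanishes on $\Lambda$. As
$\Lambda$ is nonempty, $\eta(\Theta)=\sum_{i=0}^s x_iG_i$ with the $G_i$ of degree $m$.

At the generic points of $X$ we have $f\gamma=\tau\varphi$. Apply both sides to $\pi^*\theta$, and use
\eqref{T}, to get
$$
\Tr(f)\,\theta=\sum_{i=0}^s x_i\,T\bigl(\tau(G_i|_X)\bigr).
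$$
Each $T(\tau(G_i|_X))$ is a global section of $\Omega^s_{\pr^s_k}(s)\cong\O_{\pr^s_k}(-1)$, and hence
is zero.
\end{proof}

\begin{theorem}\label{sharp}
Keep the hypotheses of Theorem~\textup{\ref{general}}, and assume that $\sigma=0$ or
$\sigma\leq r-2$. Then $r\leq m+1$ in each of the following cases:
\begin{enumerate}
\item[(i)] $X$ is subcanonical and $p\nmid\deg X$;
\item[(ii)] $p=0$ or, more generally, $p$ divides the degree of no nonempty union of components of
$X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{general} gives $r\leq m+2$. Suppose that $r=m+2$, so that $a=\ell$. By
Proposition~\ref{top} there is a nonzero $\tau\in W_\ell$, which we take to be an isomorphism in
case~(i). Let $f$ be its function, as in Lemma~\ref{zero}.

Lemma~\ref{extend} applies with $t=\ell=r-s-2$. So, for each $\tau'\in W_\ell$, the map
$\tau'\psi\tau\colon\J(\ell)\to\w_X$ extends to an element of $W_\ell$, generically equal to $f\tau'$.
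By induction, for each $j\geq 1$ some element of $W_\ell$ is generically equal to $f^{j-1}\tau$. Its
function is $f^j$, so Lemma~\ref{zero} gives
$$
\Tr(f^j)=0\qquad\text{for all $j\geq 1$.}
$$

Let $Y$ be the union of the components on which $f\neq 0$. It is nonempty, and equals $X$ in case~(i).
The corresponding factor of $K$ is an $F$-algebra of dimension $\deg Y$ in which $f$ is a unit. By the
Cayley--Hamilton theorem, the identity of this algebra is an $F$-linear combination of positive powers
of $f$. Taking traces, we find that $\deg Y=0$ in $k$, contrary to both (i) and (ii).
\end{proof}

\begin{cor}[\cite{CrE}, Cor.~4.5]
Let $X$, as in Theorem~\textup{\ref{general}}, be a complete intersection of hypersurfaces of degrees
$d_1,\dots,d_{n-s}$, none divisible by $p$. Put $\rho:=\sigma+n-s+1-\sum d_i$. Then
$$
d_1+\dots+d_{n-s}\leq m+n-s+\max(0,\rho).
$$
\end{cor}

\begin{proof}
By adjunction, $\w_X\cong\O_X(\sum d_i-n-1)$. So $r=\sum d_i-n+s+1$ by Proposition~\ref{top}, and
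$\rho=\sigma-r+2$. Use Theorem~\ref{general} if $\rho>0$, and Theorem~\ref{sharp} otherwise.
\end{proof}

\begin{example}\label{char3}
The word ``subcanonical'' cannot be deleted from case~(i) of Theorem~\ref{sharp}. Let $p=3$ and
$G:=x_0x_1x_2+x_1^3+x_2^3$. Let $X\subset\pr^3_k$ be the union of the nodal cubic $x_3=G=0$ and the
line $x_1=x_2=0$. It has degree 4. Its ideal $(x_1x_3,x_2x_3,G)$ is generated by the maximal minors of
$$
\begin{pmatrix}0&x_1&x_2\\ x_3&-x_2^2&x_0x_2+x_1^2\end{pmatrix},
$$
so the Hilbert--Burch resolution shows that $X$ is a.C.M., with $r=3$.

The only singular point is $(1:0:0:0)$, where $X$ is formally the union of three coordinate axes.
There $\w_X$ consists of the triples of forms with at most simple poles and residues adding up to
zero; see \cite{Cn}, Section~5.2. The image of $\gamma$ consists of the triples without poles. So
$\Sigma$ is a reduced point, and $\sigma=1=r-2$.

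The derivation $x_1\partial_1-x_2\partial_2+x_3\partial_3$ kills $G$ and $x_2x_3$, and doubles
$x_1x_3$. It thus defines a field of degree $m=1$ leaving $X$ invariant. The field vanishes only at
two points and along the line $x_0=x_2=0$, hence along no component of $X$. Yet $r=m+2$.
\end{example}

\section{Invariant curves}

For curves of large regularity, \eqref{first} is an equality. The following is \cite{CrE}, Thm.~5.4,
with the threshold on $r$ lowered by one. The proof is a condensed form of the one given there, which
in turn follows \cite{EK2}, Thm.~2.5.

\begin{theorem}
Let $X\subset\pr^n_k$ be a reduced, a.C.M., subcanonical curve, invariant under a Pfaff field $\eta$
of rank $1$ and degree $m\geq 1$ with finite singular locus $\S$. If $r\geq m+3$ and
$r\geq n(m-1)+3$, then $r=m+1+(\sigma-r+2)$.
\end{theorem}

\begin{proof}
Put $t:=2r-m-4$. We must show that $\sigma=t+1$. As $r>m+2$, Theorem~\ref{general} gives
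$\sigma\geq t+1$.

Since $\S$ is finite, the Koszul complex of $\eta$ resolves $\I_\S(r-2)$ by the sheaves
$\Omega^j_{\pr^n_k}(r-2-j(m-1))$, for $j=1,\dots,n$. All the twists are positive, so the $j$th sheaf
has no $H^j$, by \cite{D}, Thm.~1.1. Hence $H^1(\I_\S(r-2))=0$. Thus the polynomials of degree $r-2$
map onto $H^0(\O_\S(r-2))$, and so onto $H^0(\O_{\S\cap X}(r-2))$. Also $H^1(\O_X(r-2))=0$, by
Proposition~\ref{top}. Therefore $H^1(\I_\S\O_X(r-2))=0$.

Since $\w_X\cong\O_X(r-3)$, the image of $\gamma$ is $\J\w_X\cong\J(r-3)$. The map $\psi$, being
generically injective, carries it isomorphically onto the image $\I_\S\O_X(m-1)$ of $\varphi$.
Twisting by $r-m-1$, we get $H^1(\J(t))=0$. As $X$ is a.C.M., $H^1(\I_\Sigma(t))=0$ as well. Finally,
$H^i(\I_\Sigma(t+1-i))=0$ for $i\geq 2$, because $\Sigma$ is finite and $t\geq 0$. Thus
$\sigma\leq t+1$.
\end{proof}

\end{document}
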